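# Maximal efficiency and energy of terahertz generation in coherently driven ruby

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical fields driving the R lines of ruby induce a coherence that radiates at 0.87 THz. We find the largest efficiency and power of this process in the three-level Maxwell–Bloch model, for arbitrary optical fields and any lattice temperature. The ratio of THz energy to net absorbed optical energy is limited by $(\sqrt{1+C}-1)/(\sqrt{1+C}+1)$, where $C$ is the ratio of resonant to host THz absorption. A stationary Raman drive approaches this limit, and also the whole optimal curve of efficiency against power. For ruby the limit is 0.88 in liquid helium and $1.9\times10^{-4}$ at room temperature, about $10^4$ times the earlier estimates. Exact stationary solutions with finite resonant fields give, at low temperature, an efficiency above 0.64 at a power corresponding to 0.86 mJ per 10 ns. With pump depletion they give more than 42% of the Manley–Rowe limit in one pass.

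## I. INTRODUCTION

Intense narrowband terahertz (THz) pulses are needed for nonlinear spectroscopy and compact particle accelerators, and table-top sources usually obtain them by down-converting laser light. Resonantly prepared atomic coherence can make frequency conversion very efficient [1]. Korsunsky and Kosachiov [2] found nearly complete photon conversion to the THz range in a $\Lambda$ gas. Their analytic solution assumes an undamped THz coherence and is of first order in the THz field. Complete conversion is also possible in triply resonant cavities with a nonresonant nonlinearity [3].

In a doped crystal the THz transition is damped by phonons, and the host absorbs the radiation. Kuznetsova *et al.* [4] proposed to excite the coherence of the 29 cm$^{-1}$ transition of ruby through its two R lines. They estimated efficiencies of up to $10^{-8}$ at room temperature, and up to $10^{-4}$ with about 8 μJ per pulse in liquid helium. These estimates concern particular pulses and omit the action of the THz field on the ions. How much can be gained by other pulses was left open.

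Optimization over all control fields has been carried out in two related problems. One is the storage of weak light pulses [5], where the equations are linear in the signal. The other is a single damped qubit, whose stabilizable states form an ellipsoid [6] and whose mean coherence cannot be improved by periodic driving [7]. Neither covers the V scheme. The medium is saturated, and its third level can store population during a cycle, as auxiliary levels do in algorithmic cooling [8].

In this paper we solve the optimization problem for the V scheme. The main step is an inequality between the THz coherence and the phonon emission of one ion, valid for every Hamiltonian and every temperature. In the optimal regime each ion repeatedly absorbs an R$_2$ photon, emits a THz photon and emits an R$_1$ photon, without inversion of the THz transition.

Section II describes the model and derives the inequality. Section III obtains the limits on efficiency and energy and shows how they are reached. Section IV gives numbers for ruby, including solutions with finite optical fields. Section V compares the results with other methods.

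## II. THEORETICAL MODEL

### A. Real system

We use the reduction of Cr$^{3+}$ in ruby to three levels made in Ref. [4]. Level $a$ is the ground state $^4A_2$. Levels $b$ and $c$ are the lower and upper components of $^2E$. The R$_1$ line $a\leftrightarrow b$ has frequency $\omega_1$, the R$_2$ line is $a\leftrightarrow c$, and the THz transition $b\leftrightarrow c$ has frequency $\omega_3\approx\omega_1/497$.

Phonons transfer population between $b$ and $c$, and all three transitions may be dephased. We neglect the millisecond radiative decay of $^2E$. The fields are classical, and the rotating-wave and slowly varying envelope approximations are used. All results refer to this model.

### B. Simplified model

In the rotating frame the Hamiltonian is

$$
H=\hbar\Delta|a\rangle\langle a|-\hbar\big(\Omega_1|b\rangle\langle a|+\Omega_2|c\rangle\langle a|+\Omega_3|c\rangle\langle b|+{\rm h.c.}\big).\tag{1}
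$$

For the upper bounds, the optical part of $H$ may be replaced by any Hermitian matrix depending on position and time. This covers chirps, cross couplings and pump depletion. The density matrix obeys

$$
\dot\rho=-\frac i\hbar[H,\rho]+\Gamma x_+{\cal D}[|b\rangle\langle c|]\rho+\Gamma x_-{\cal D}[|c\rangle\langle b|]\rho+\sum_k{\cal D}[M_k]\rho,\tag{2}
$$

where ${\cal D}[B]\rho=B\rho B^\dagger-\{B^\dagger B,\rho\}/2$ and

$$
x_\pm=\frac{1\pm w_0}{2},\qquad w_0=\tanh\frac{\hbar\omega_3}{2k_BT}.
$$

The real diagonal matrices $M_k$ describe pure dephasing. The THz coherence $\sigma=\rho_{cb}$ decays at the rate $\gamma=\Gamma/2+\gamma_\phi$, where $\gamma_\phi$ is the contribution of the $M_k$. The optical coherences decay at rates $\gamma_1$ and $\gamma_2$. Initially all ions are in $a$.

We write $p=\rho_b+\rho_c$ and $w=\rho_b-\rho_c$. The net rates at which one ion emits phonons and THz photons are

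$$
J=\Gamma(x_+\rho_c-x_-\rho_b)=\frac\Gamma2(w_0p-w),\qquad K=-2\,{\rm Im}(\Omega_3^*\sigma).\tag{3}
$$

Let $N$ be the ion density. By energy conservation, the net energy taken from the optical fields up to time $\tau$ is

$$
W=\int dV\,N\Big[\hbar\omega_1p(\tau)+\hbar\omega_3\rho_c(\tau)+\hbar\omega_3\int_0^\tau(J+K)\,dt\Big].\tag{4}
$$

If $E$ is the emitted THz energy, we call $Y=E/W$ the efficiency. As in Table I of Ref. [4], it refers to the light absorbed in the crystal. Light that the ions return to the optical beams is not counted as absorbed. The efficiency relative to incident light is treated separately in Sec. IV C.

### C. Cost of the THz coherence

A coherence can be maintained only at the price of emitting phonons. For a qubit the price follows from the balance of the purity ${\rm Tr}\rho^2$, the quantity used in Ref. [7]. For three levels that balance contains the term $w_0pJ$. This term exceeds $w_0J$ when the ion absorbs heat with part of its population stored in $a$. We therefore replace the purity by a function adapted to the temperature.

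Take $T>0$; the case $T=0$ follows by continuity. Put $q=x_-/x_+$. Let $\varphi$ be the continuous function on $(0,1]$ with $\varphi(1)=0$ and

$$
\varphi'(x)=\begin{cases}1,&x_-<x<1,\\ q^{-k},&q^kx_-<x<q^{k-1}x_-,\quad k=1,2,\dots\end{cases}\tag{5}
$$

Then

$$
1\le\varphi'(x)\le 1/x,\qquad \varphi(x)-\varphi(qx)=w_0\quad(0<x\le x_+).\tag{6}
$$

The last equality holds at $x=x_+$, and the derivative of its left side vanishes.

For $x,y>0$ with $x+y\le1$, define

$$
\zeta=x_+y-x_-x,\qquad G=w_0-\varphi(x)+\varphi(y).
$$

We claim that

$$
\zeta G\ge2\zeta^2.\tag{7}
$$

There are three cases. In the first two we use $1/q\ge2x_+$.

1. If $x\le x_+$ and $y\le x_-$, then $G=\varphi(y)-\varphi(qx)$. The slope between these two points is at least $1/q$, and $\zeta=x_+(y-qx)$. This gives (7).
2. If $x>x_+$, then $y<x_-$ and $\zeta<0$. Here
$$-G\ge(x-x_+)+(x_--y)/q\ge2x_-(x-x_+)+2x_+(x_--y)=-2\zeta.$$
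3. If $y>x_-$, then $x<x_+$ and $\zeta>0$. Here
$$G=\varphi(y)-\varphi(qx)\ge(y-x_-)+(x_+-x)\ge y-x+w_0(x+y)=2\zeta.$$

Now let $f(x)=\int_0^x\varphi(x')\,dx'$ and $F(\rho)={\rm Tr}f(\rho)$. Suppose first that the initial state is positive definite, a property that Eq. (2) preserves. Then $\dot F={\rm Tr}[\varphi(\rho)\dot\rho]$, and the Hamiltonian does not contribute.

Let $|i\rangle$ and $\lambda_i$ be the eigenvectors and eigenvalues of $\rho$, and let $\varphi_i=\varphi(\lambda_i)$. For any operator $B$,

$$
{\rm Tr}\big[\varphi(\rho){\cal D}[B]\rho\big]=\sum_{ij}|B_{ij}|^2\lambda_j(\varphi_i-\varphi_j).\tag{8}
$$

For Hermitian $B$ this equals $-\frac12\sum_{ij}|B_{ij}|^2(\lambda_i-\lambda_j)(\varphi_i-\varphi_j)$. Since $\varphi'\ge1$, it is at most ${\rm Tr}(\rho{\cal D}[B]\rho)$. The dephasing terms therefore contribute

$$
\dot F_{\rm deph}\le-2\gamma_\phi|\sigma|^2.\tag{9}
$$

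For the phonon terms put $b_i=|\langle i|b\rangle|^2$, $c_j=|\langle j|c\rangle|^2$ and $\zeta_{ij}=x_+\lambda_j-x_-\lambda_i$. Equations (3) and (8) give $J=\Gamma\sum_{ij} b_ic_j\zeta_{ij}$ and

$$
w_0J-\dot F_{\rm ph}=\Gamma\sum_{ij}b_ic_j\zeta_{ij}(w_0-\varphi_i+\varphi_j).
$$

For $i\ne j$ we have $\lambda_i+\lambda_j\le1$, so (7) applies. For $i=j$ we have $\zeta_{ii}=w_0\lambda_i$. Hence

$$
\frac{w_0J-\dot F_{\rm ph}}{\Gamma}\ge2\sum_{ij}b_ic_j\zeta_{ij}^2+w_0^2\sum_ib_ic_i\lambda_i(1-2\lambda_i).\tag{10}
$$

The double sum equals $(J/\Gamma)^2+x_+^2V_c+x_-^2V_b$, where

$$
V_b=\langle b|\rho^2|b\rangle-\rho_b^2\ge|\sigma|^2
$$

and similarly for $V_c$. Because $2(x_+^2+x_-^2)=1+w_0^2$, the first term of (10) is at least $2(J/\Gamma)^2+(1+w_0^2)|\sigma|^2$.

For the second term put $h_i=\langle c|i\rangle\langle i|b\rangle$, so that $\sigma=\sum_i\lambda_ih_i$ and $|h_i|^2=b_ic_i$. Using $\sum_i\lambda_i=1$,

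$$
|\sigma|^2+\sum_i|h_i|^2\lambda_i(1-2\lambda_i)=\sum_{i<j}\lambda_i\lambda_j|h_i+h_j|^2\ge0.
$$

The second term of (10) is thus at least $-w_0^2|\sigma|^2$. Adding (9), we obtain

$$
\dot F\le w_0J-2J^2/\Gamma-2\gamma|\sigma|^2.\tag{11}
$$

We integrate (11) and let the initial state tend to $|a\rangle\langle a|$ with $H(t)$ fixed. Then $F$ starts from $f(1)$.

By (6), the function $x\ln x-f(x)$ is convex and vanishes at zero. It is therefore at most $-xf(1)$ on $[0,1]$. Summing over eigenvalues gives $f(1)-F(\rho)\le S$, where $S=-{\rm Tr}\rho\ln\rho$. Thus, for every Hamiltonian,

$$
\boxed{\int_0^\tau\Big(2\gamma|\sigma|^2+\frac{2J^2}{\Gamma}-w_0J\Big)dt\le S(\tau)\le\ln3.}\tag{12}
$$

On time average, the third level does not enlarge the ellipsoid of the qubit at any temperature.

## III. PROPAGATION: LIMITS FOR ARBITRARY OPTICAL FIELDS

Consider a crystal of length $L$ and cross section $A$. In retarded time the THz field obeys

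$$
\partial_z\Omega_3=-\kappa\Omega_3+i\eta\sigma,\qquad\Omega_3(0,t)=0,\tag{13}
$$

where $\kappa$ is the field loss of the host and $\eta$ is the coupling constant. Any phase mismatch is included in the phases of the optical fields. The photon flux $\Phi=N|\Omega_3|^2/\eta$ satisfies $\partial_z\Phi=NK-2\kappa\Phi$, and

$$
E=\hbar\omega_3A\int_0^\tau\Phi(L,t)\,dt.
$$

We also define

$$
g=\eta w_0/\gamma,\qquad C=g/\kappa.
$$

Here $g$ is the resonant field absorption coefficient of a crystal whose ions are all in $^2E$ and thermalized.

Let $u(z)$ and $\bar s(z)$ be the root-mean-square values of $\Omega_3$ and $\sigma$ over $0<t<\tau$, and let $\bar J(z)$ be the mean of $J$. Equation (13) and the Cauchy–Schwarz inequality give, almost everywhere,

$$
|u'+\kappa u|\le\eta\bar s,\qquad u(0)=0.\tag{14}
$$

### A. Efficiency

The entropy in (12) is paid for by the optical energy left in the ion. With $\beta=w_0\omega_1/\omega_3$, the Gibbs variational inequality gives

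$$
S\le\beta p+\ln(1+2e^{-\beta})\le\beta p+2e^{-\beta}.
$$

Inserting this and (12) into (4), we find

$$
W+W_0\ge\hbar\omega_3\int dV\,N\int_0^\tau\Big(K+\frac{2\gamma}{w_0}|\sigma|^2\Big)dt,\qquad
W_0=\frac{2\hbar\omega_3NAL}{w_0}e^{-\beta}.\tag{15}
$$

The constant $W_0$ is below 1 fJ per cm$^3$ of ruby at room temperature, and smaller still on cooling.

Use $NK=\partial_z\Phi+2\kappa\Phi$ and (14), and set $\mu=\sqrt{\kappa(\kappa+g)}$. Then

$$
\begin{aligned}
\frac{\eta\,(W+W_0)}{\hbar\omega_3NA\tau}&\ge u(L)^2+\int_0^L\Big[2\kappa u^2+\frac2g(u'+\kappa u)^2\Big]dz\\
&=\Big(1+\frac{2\kappa}{g}\Big)u(L)^2+\frac2g\int_0^L(u'^2+\mu^2u^2)\,dz.
\end{aligned}
$$

For given $u(L)$, the last integral has the minimum $u(L)^2\mu\coth\mu L$, reached at $u\propto\sinh\mu z$. Therefore optical pulses of any shape, strength and duration obey

$$
\boxed{E\le Y_L\,(W+W_0),\qquad Y_L=\frac{g}{g+2\kappa+2\mu\coth\mu L}.}\tag{16}
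$$

As $L$ grows, $Y_L$ increases to

$$
Y_\infty=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}.\tag{17}
$$

This functional form is familiar from linear energy converters [9]. Here it holds at arbitrary saturation.

No passive THz resonator or waveguide can exceed $Y_\infty$. To see this, note that $K\le2|\Omega_3||\sigma|$ and $(1-Y_\infty)^2=4Y_\infty/C$. The inequality of arithmetic and geometric means then gives, at each point,

$$
NK-2\kappa\frac{N|\Omega_3|^2}{\eta}\le Y_\infty N\Big(K+\frac{2\gamma}{w_0}|\sigma|^2\Big).
$$

The left side is the local THz production minus the host absorption. Its integral bounds $E/\hbar\omega_3$ in any passive structure, so (15) yields $E\le Y_\infty(W+W_0)$.

### B. Energy and its trade-off with efficiency

Define

$$
s_m^2=\frac{\Gamma w_0^2}{16\gamma},\qquad J_m=\frac{\Gamma w_0}{4},\qquad\theta^2=1+\frac{8\ln3}{\Gamma w_0^2\tau}.
$$

The mean of $J^2$ is at least $\bar J^2$, so (12) implies

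$$
(\bar s/s_m)^2+(\bar J/J_m-1)^2\le\theta^2.\tag{18}
$$

In particular $\bar s\le\theta s_m$. Equation (14) then gives $u(L)\le\eta\theta s_m\ell$ with $\ell=(1-e^{-\kappa L})/\kappa$. Hence

$$
\boxed{E\le P_{\max}\Big(\tau+\frac{8\ln3}{\Gamma w_0^2}\Big),\qquad P_{\max}=\frac{\hbar\omega_3ANg\Gamma w_0\ell^2}{16}.}\tag{19}
$$

For intermediate powers, introduce the lower branch of the ellipse,

$$
j(s)=J_m\Big(1-\sqrt{1-s^2/s_m^2}\Big).
$$

Call a real profile $u$ admissible if $u(0)=0$ and $s=(u'+\kappa u)/\eta$ satisfies $|s|\le s_m$. For $0\le P\le P_{\max}$ put

$$
{\cal W}(P)=P+\hbar\omega_3NA\,\inf_u\int_0^L\Big[j(s)+\frac{2\kappa u^2}{\eta}\Big]dz,\tag{20}
$$

where the infimum is over admissible profiles with $\hbar\omega_3NAu(L)^2/\eta=P$.

For any drive, its root-mean-square profile divided by $\theta$ is admissible. Moreover, (18) gives $\bar J\ge j(\bar s/\theta)-(\theta-1)J_m$. From (4) we obtain

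$$
\frac W\tau\ge{\cal W}\Big(\frac{E}{\theta^2\tau}\Big)-\hbar\omega_3NAL\,(\theta-1)J_m.\tag{21}
$$

Since $\theta-1=O(1/\tau)$, the absorbed power needed to sustain an output $P$ is at least ${\cal W}(P)$.

For a transparent host, convexity of $j$ makes a constant $s$ optimal. The trade-off is then explicit:

$$
\frac{P}{{\cal W}(P)}=\left[1+\frac{4}{gL\,\big(1+\sqrt{1-P/P_{\max}}\big)}\right]^{-1}\qquad(\kappa=0).\tag{22}
$$

An optically thick crystal therefore stays efficient even at its maximal power.

### C. Fields that reach the limits

We now realize any admissible profile with the Hamiltonian (1), in a crystal pumped from the side. As in Ref. [4], the optical fields are prescribed along the crystal and phase matched.

A short $\pi$ pulse first transfers the ions to $b$. We then apply $\Omega_{1,2}=\sqrt\Delta\,v_{1,2}(z)$ with $|v_1|=|v_2|$ and large $\Delta$. Write $|v\rangle=v_1|b\rangle+v_2|c\rangle$.

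The optical part of $H$ couples $|a\rangle$ only to $|v\rangle$. It is diagonalized by a rotation through an angle $O(\Delta^{-1/2})$, after which it acts on the $b,c$ subspace as $-\hbar|v\rangle\langle v|+O(\Delta^{-1})$. The rotation changes the THz coupling and the dissipator by $O(\Delta^{-1/2})$. Without these corrections the $b,c$ subspace is invariant, and the evolution is a contraction in trace norm.

Duhamel's formula and Gronwall's inequality in $z$ therefore show that, for fixed $\tau$, the solution differs by $O(\Delta^{-1/2})$ from that of a two-level medium. The two light shifts are equal, so this medium obeys

$$
\dot\sigma=i\Omega w-\gamma\sigma,\qquad\dot w=\Gamma(w_0-w)-4\,{\rm Im}(\Omega^*\sigma),\qquad\Omega=\Omega_3+v_2v_1^*.\tag{23}
$$

Given an admissible $u$, choose

$$
v_2v_1^*=-u-\frac{\gamma s}{w},\qquad w=\frac{w_0}{2}\Big(1+\sqrt{1-s^2/s_m^2}\Big).\tag{24}
$$

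Substitution shows that $\Omega_3=u$, $\sigma=-is$ and this $w$ solve (13) and (23). The phonon emission is $J=2\gamma s^2/w=j(s)$.

This solution attracts every initial state. Let $d(z,t)$ be the distance of the Bloch vector from its stationary value, and let $\nu=\min(\Gamma,\gamma)$. Equations (23) and (13) give

$$
\dot d\le-\nu d+2|\Omega_3-u|,\qquad|\Omega_3-u|\le\frac\eta2\int_0^zd(z',t)\,dz'.
$$

Thus $D(z)=\sup_{t\le\tau}e^{\nu t/2}d$ obeys $D\le2+(2\eta/\nu)\int_0^zD\,dz'$. By Gronwall's inequality $D$ is bounded independently of $\tau$, so the convergence is exponential.

The energy stored in the ions is bounded and drops out of $W/\tau$ at long times. Taking $\Delta\to\infty$ and then $\tau\to\infty$, we reach the whole curve (20). The choice $s=s_m$ gives $P_{\max}$. A small multiple of $\sinh\mu z$ gives an efficiency arbitrarily close to $Y_L$, because $j(s)=2\gamma s^2/w_0+O(s^4)$.

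Hence $Y_L$, $Y_\infty$, $P_{\max}$ and ${\cal W}(P)$ are the exact optima of the model.

## IV. ESTIMATION OF THE GENERATED THZ ENERGY

### A. Limits for ruby

We take the parameters collected in Ref. [4]. The density is $N=1.6\times10^{19}$ cm$^{-3}$. At low temperature $\gamma=2\times10^9$ s$^{-1}$ and the THz cross section is $\sigma_{\rm THz}=3\times10^{-19}$ cm$^2$.

We treat $\sigma_{\rm THz}$ as an intensity cross section, so that

$$
\eta=N\sigma_{\rm THz}\gamma/2=4.8\times10^9\ {\rm cm^{-1}s^{-1}}
$$

at both temperatures. This is half the coupling used in Ref. [4]. At low temperature we take $\Gamma=2\times10^9$ s$^{-1}$, which corresponds to the measured linewidth of 0.011 cm$^{-1}$ [10].

**Table I.** Exact efficiency limits for ruby.

| | 300 K | 1.8 K |
|---|---|---|
| $w_0$ | 0.069 | 1.00 |
| $\gamma$ (s$^{-1}$) | $10^{12}$ | $2\times10^9$ |
| $\kappa$ (cm$^{-1}$) | 0.45 | 0.01 |
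| $g$ (cm$^{-1}$) | $3.3\times10^{-4}$ | 2.4 |
| Best estimate of Ref. [4] | $10^{-8}$ | $10^{-4}$ |
| $Y_L$ for $L=1$ cm | $1.1\times10^{-4}$ | 0.54 |
| $Y_\infty$ | $1.9\times10^{-4}$ | 0.88 |

Reference [4] names $\omega_3/\omega_1=2\times10^{-3}$ as the ultimate efficiency. At room temperature that value is out of reach by an order of magnitude. At low temperature $Y$ can far exceed it, because the ions return most of each absorbed quantum as an R$_1$ photon. The Manley–Rowe limit of one THz photon per R$_2$ photon is respected.

### B. Resonant fields of finite strength

The construction of Sec. III C requires strong fields. We now show that much of the gain survives at finite intensity and with optical dephasing.

Set $\Delta=0$, $\Omega_1=iU_1$, $\Omega_2=-iU_2$ and $\Omega_3=iU$, with real amplitudes. This closed-loop phase relation is the one arising in Ref. [2]. The stationary density matrix is real. With $\sigma=s$, Eq. (2) becomes

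$$
\begin{aligned}
2U_1\rho_{ab}&=2U_2\rho_{ac}=2Us+J\equiv R,\\
\gamma_1\rho_{ab}&=U_1(\rho_b-\rho_a)-U_2s+U\rho_{ac},\\
\gamma_2\rho_{ac}&=U_2(\rho_a-\rho_c)+U_1s-U\rho_{ab},\\
\gamma s&=U_2\rho_{ab}-U_1\rho_{ac}-Uw.
\end{aligned}\tag{25}
$$

Here $R$ is the rate of the cycle $a\to c\to b\to a$. Put

$$
r=\frac{U_1}{U_2},\qquad m=\frac1r-r,\qquad\epsilon=\frac{\gamma_1}{2U_1^2}+\frac{\gamma_2}{2U_2^2}.
$$

The second and third lines of (25) give $w=ms+\epsilon R$. The last line then gives

$$
\alpha\equiv\frac sR=\frac{m-2\epsilon U}{2(\gamma+mU)}.\tag{26}
$$

At low temperature $w_0=1$ and $\rho_c=J/\Gamma$. The normalization $3\rho_c+(\rho_a-\rho_c)+w=1$ yields

$$
\frac1s=\frac3\Gamma\Big(\frac1\alpha-2U\Big)+m-r+\frac1\alpha\Big(\epsilon+\frac{U}{2U_1U_2}+\frac{\gamma_2}{2U_2^2}\Big).\tag{27}
$$

These formulas hold to all orders in the three fields. Note that

$$
\frac1\alpha-2U=\frac{2(\gamma+2\epsilon U^2)}{m-2\epsilon U}.
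$$

Hence, while $\alpha>0$, the coherence $s$ decreases with increasing $U$. It also decreases when both optical fields are reduced at fixed $r$.

The propagation equation is $U'=\eta s(1-\chi)$, where $\chi=\kappa U/\eta s$. For uniform optical fields the stationary efficiency is $Y=U_L^2/(\eta\int_0^L R\,dz)$, with $U_L=U(L)$. Using $\eta R\,dz=dU/[\alpha(1-\chi)]$, we obtain

$$
Y\ge\frac{(m-2\epsilon U_L)\,[1-\chi(U_L)]}{m+2\gamma/U_L}.\tag{28}
$$

From here on, rates are in units of $10^9$ s$^{-1}$ and lengths are in cm. We take $\gamma_1=\gamma_2=10$, the low-temperature optical width of Ref. [4], and choose $U_1=10$ and $U_2=40$.

The R-line cross section $4\times10^{-20}$ cm$^2$ at width $10^{12}$ s$^{-1}$ fixes the optical coupling at $\eta_o=320$. The photon fluxes $NU_{1,2}^2/\eta_o$ then correspond to 1.4 and 23 GW/cm$^2$. The total lies within the 20–30 GW/cm$^2$ range quoted in Ref. [4] for the damage threshold of 1–10 ns pulses.

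With $m=3.75$ and $\epsilon=0.0531$, Eq. (27) gives

$$
s(0)=0.1938,\qquad s(1)=0.1846,\qquad s(3)=0.1527.
$$

For $L=1$ it follows that $0.876\le U'\le0.931$, and so $0.876\le U_L\le0.931$. The value $U_L=3$ is reached within the length $3/(4.8\times0.1527-0.03)<4.3$. Equation (28) gives the efficiencies in Table II.

**Table II.** Side-pumped ruby at low temperature, with the cross section $0.1\times0.05$ cm$^2$ of Ref. [4]. The new entries are stationary values.

| | Ref. [4] | $L=1$ cm | $U_L=3$, $L<4.3$ cm |
|---|---|---|---|
| THz intensity (MW/cm$^2$) | – | $>1.4$ | 17 |
| THz energy | about 8 μJ per pulse | $>73$ μJ per 10 ns | 0.86 mJ per 10 ns |
| Efficiency | $\le10^{-4}$ | $>0.43$ | $>0.64$ |
| Limit $Y_L$ | 0.54 | 0.54 | $<0.82$ |

Exciting the ions costs up to 23 mJ per cm of length, once per pulse. If this energy is not recovered, the estimated efficiencies of a single 10 ns pulse are $3\times10^{-3}$ and $9\times10^{-3}$ for the two crystals.

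Across the 0.05 cm thickness, the R$_2$ intensity falls by about 1% and the R$_1$ intensity grows by about 20%. Uniform optical fields are therefore a fair approximation, but most of the pump is transmitted.

### C. Depleted pump

To use the incident light efficiently, let wide optical beams enter a slab through the face $z=0$. They travel at $60^\circ$ to the $z$ axis, the phase-matching angle found in Ref. [4]. The optical coupling per unit $z$ is then $\eta_o=640$.

Write $X=U_2^2$, so that $X'=-\eta_oR$. We keep $r=1/4$ by coupling R$_1$ light out of the slab. This requires the intensity loss coefficient $17\eta_oR/X$ for that beam. Now $\epsilon=85/X$, and (26) gives

$$
d(2\gamma U+mU^2)=-\frac{\eta}{\eta_o}\Big(m-\frac{170U}{X}\Big)(1-\chi)\,dX.\tag{29}
$$

Let $X$ fall from 1600 to 400. Dropping the negative terms in (29) gives $4U+3.75U^2\le33.75$, so $U<2.52$.

In this range (27) is largest at $X=400$ and $U=2.52$, where $1/s<10.8$. Thus $\chi<0.057$, the field grows monotonically, and the length needed is less than 6.1 cm. Integrating (29) again,

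$$
4U_L+3.75U_L^2\ge0.0075\times0.943\times(4500-170\,U_L\ln4).
$$

This implies $U_L>2.25$. The number of THz photons per *incident* R$_2$ photon is therefore

$$
\frac{U_L^2/\eta}{1600/\eta_o}>0.42.\tag{30}
$$

The THz intensity exceeds 9.7 MW/cm$^2$. Counting both incident beams in full and recovering no light, the power efficiency exceeds $7.9\times10^{-4}$. For comparison, Ref. [4] estimates $3\times10^{-5}$ for its long pulses and $10^{-4}$ for its short ones.

## V. DISCUSSION

### A. Other solid materials

The derivation of (12) does not use the number of levels. It applies to an ion with $n$ levels, with $\ln3$ replaced by $\ln n$, provided that only the THz transition has population relaxation. The inequality also holds ion by ion. The upper bounds therefore survive inhomogeneous broadening, with $\gamma$ taken as the homogeneous width.

For alexandrite and the rare-earth crystals suggested in Ref. [4], Eq. (17) reduces the choice of material, as far as efficiency is concerned, to the single number

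$$
C=\frac{N\sigma_{\rm THz}}{2\kappa}\tanh\frac{\hbar\omega_3}{2k_BT},
$$

with $\sigma_{\rm THz}$ and $\kappa$ taken at the operating temperature. Media with fast optical decay, such as the gas of Ref. [2], have an additional way to discard entropy and are not covered.

### B. Comparison with other methods

References [2–4] analyze particular drives, and the optimizations of Refs. [5–7] concern a linear signal or do not include propagation. To our knowledge, Eq. (12) for more than two levels and the resulting optima (16)–(22) are new. They include saturation, phonon relaxation, host loss and finite temperature together.

Recovery of pump light by stimulated emission was proposed earlier for a quantum cascade structure [11], where an electrical bias supplies the THz energy. Here that energy comes from the R$_2$ beam.

The values of $Y$ should not be compared directly with efficiencies quoted relative to incident light. On that measure ruby remains below cooled, periodically poled lithium niobate. There, efficiencies close to 1% have been measured [12], and more than 8% has been predicted with cascading [13].

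### C. Advantages and limitations

The THz energy is no longer limited by the number of ions, since each ion radiates many times. No inversion of the THz transition is needed, and the optimal drive is stationary.

At room temperature the optimal fields lie above the damage threshold. There the practical content of Eq. (16) is that no pulse shaping or passive resonator can raise the efficiency above about $2\times10^{-4}$.

The examples of Secs. IV B and IV C are stationary solutions. We have not analyzed their stability or switching transients, so the pulse energies derived from them are estimates. Like Ref. [4], we omit Kramers degeneracy, excited-state absorption and heating. We also omit the resonant trapping of 29 cm$^{-1}$ phonons, which occurs in strongly excited ruby [14] and would modify the relaxation rates.

## VI. CONCLUSION

We have determined the best performance of the coherently driven V scheme over all optical fields and at every temperature. The inequality (12) fixes the least phonon emission that accompanies a given THz coherence. It leads to the exact efficiency limit (16), the maximal power in (19) and the optimal trade-off (20), all of which are approached by a stationary Raman drive.

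For ruby in liquid helium the limiting efficiency is 0.88. Resonant fields of finite strength give a stationary efficiency above 0.64, at a power corresponding to nearly a millijoule in 10 ns. With a depleted pump they convert more than 42% of the incident R$_2$ photons into THz photons.
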